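# Completeness of WhileCC\* approximation without a modulus of continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tucker and Zucker proved that WhileCC\* approximability and tracking computability agree for functions that come with an effective modulus of local uniform continuity. We remove this hypothesis in two ways.

First, suppose the domain is any union of effectively compact sets, for example any open subset of ℝ^m. Then approximability is equivalent to tracking computability relative to every oracle. No continuity and no uniformity in the oracle are assumed. This fails in every infinite-dimensional Banach space.

Second, every algebra covered by their theorem has an expansion, by arrays and one test, over which ordinary continuity can replace the modulus. This holds for Banach spaces too and uses no oracles.

## 1. Known and new results

### 1.1 Previous work

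We use the framework of [TZ], with the numbering of its arXiv version. Let A be an N-standard metric partial algebra with an enumeration α, and let ᾱ be the induced numbering of its computable elements. Call A **effective** if:

- (i) the computable elements form a subalgebra, and the basic operations are strictly ᾱ-computable;
- (ii) the range of α is dense in each carrier;
- (iii) α is WhileCC\* computable.

A partial function F: A^u ⇀ A_s is **approximable** if there is a WhileCC\* procedure with the following property. On input (n,x) with x ∈ dom F, every run terminates with an output at distance less than 2^{-n} from F(x). It is *strictly* approximable if, in addition, every run diverges when x ∉ dom F.

**Completeness Theorem [TZ, Theorem C].** *Let A be effective. Suppose that*

- (iv) *dom F is the union of a computable sequence of balls on which F has moduli of uniform continuity, computable uniformly in the ball.*

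*Then F is (strictly) approximable if and only if it is (strictly) ᾱ-computable.*

Later comparisons of these two models keep such a hypothesis. Fu and Zucker [FZ] prove four models equivalent for partial functions on ℝ, assuming an effectively exhausted domain and effective local uniform continuity. Ghasemi [G] verifies these assumptions for the elementary functions.

There are two related lines of work.

- Several abstract languages are complete for Type-2 computability, in which a machine reads an infinite name of its argument (Brattka [B]; Park et al. [P]). Effective continuity is built into that concrete model.
- The theorem of Ceitin and Moschovakis [C, M] derives effective continuity from a tracking function, but only at *computable* points; see also [HR2].

A WhileCC\* procedure must also work at noncomputable points, and (iv) is the assumption used to reach them.

### 1.2 New results

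For a set Z ⊆ ℕ, call F **Z-trackable** if it is ᾱ-computable when both the codes of points and the tracking function may use the oracle Z. Section 2 gives the formal definitions. Thus ∅-trackable means ᾱ-computable. This differs from [Zi], where only the tracking function has the oracle.

Call an effective algebra **relatively effective** if its basic operations are strictly Z-trackable for every Z. Call it **uniformly effective** if the tracking programs can be chosen independently of Z. The real algebra 𝓡^N and the Banach space algebras of [TZ, §9.3] are uniformly effective, because their operations are Type-2 computable with effectively open domains.

**Theorem 1 (no continuity hypothesis).** *Let A be effective, and let F: A^u ⇀ A_s be Z-trackable for every Z. Then the restriction of F to the union of all effectively compact subsets of dom F is Type-2 computable and approximable over A.*

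*Consequently, if A is relatively effective and dom F is a union of effectively compact sets, then*

$$F\text{ is approximable over }A\iff F\text{ is }Z\text{-trackable for every }Z.$$

The union need not be effective. The tracking program may depend arbitrarily on Z. This is the difficulty: a single program that works for all Z is just a Type-2 algorithm.

**Corollary.** *Let F: ℝ^m ⇀ ℝ, and work over 𝓡^N.*

- (a) *If dom F is any open set, then F is approximable if and only if it is Z-trackable for every Z.*
- (b) *If F is strictly Z-trackable for every Z, then F is approximable. Nothing is assumed about its domain or its continuity.*
- (c) *If dom F is effectively open, then F is strictly approximable if and only if, for every Z, it maps Z-computable sequences in dom F to Z-computable sequences.*

Theorem 1 also applies in infinite dimension. For a total functional on C[0,1] that is trackable relative to every oracle, it gives one procedure that is correct at all Lipschitz arguments. Indeed, the functions with norm and Lipschitz constant at most a given integer form an effectively compact set.

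**Theorem 2 (one oracle suffices).** *There is a set Z₀ ≤_T ∅″ with the following property. Let A be relatively effective, and let dom F be effectively σ-compact and contain a dense computable sequence. Then F is approximable over A if and only if it is continuous on its domain, ᾱ-computable and Z₀-trackable.*

The next theorem keeps the original concrete model and needs no compactness.

**Theorem 3 (ordinary continuity suffices after adding one test).** *Every effective algebra A has an effective expansion A^♯, consisting of the array algebra A\* and one further partial Boolean operation, with the following property. Let F: A^u ⇀ A_s have an open domain D such that {i : α(i) ∈ D} is c.e. Then*

$$F\text{ is approximable over }A^\sharp\iff F\text{ is continuous and }\bar\alpha\text{-computable}.$$

The c.e. condition holds if D is effectively open, and also if F is strictly ᾱ-computable. So Theorem 3 covers all algebras and domains in Theorems B and C of [TZ]. Its right-hand side is necessary over every effective algebra, so no effective expansion approximates more functions on these domains.

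In the equivalences of Theorems 1–3, "strictly" may be inserted on either side when dom F is effectively open.

**Theorem 4 (sharpness).**

- (a) *For every Z ≤_T ∅′ there is a uniformly continuous F: ℝ → ℝ that is ᾱ-computable and Z-trackable, but not approximable over 𝓡^N.*
- (b) *Let A be uniformly effective, and let one of its carriers M be an infinite-dimensional Banach space with its norm metric. Then some uniformly continuous F: M → ℝ is Z-trackable for every Z, but not approximable over A.*

By (a), hypothesis (iv) cannot be replaced by continuity if both models are left unchanged, and ∅″ cannot be lowered to ∅′ in Theorem 2. By (b), compactness cannot be dropped from Theorem 1.

To my knowledge Theorems 1–4 are new, except that the case Z = ∅ of Theorem 4(a) is a counterexample of a classical kind (compare [PR]). Lemmas 1–4 and 7 are versions of known facts, proved here in the forms we need.

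The main argument uses Jockusch–Soare forcing [JS] over oracles of PA degree. A related result in constructive mathematics is that weak König's lemma implies the uniform continuity theorem (Diener [D]; Hendtlass [H]).

## 2. Preliminaries

Write Φ_e^Z for the e-th partial function computable with oracle Z. We identify subsets of ℕ with elements of 2^ℕ.

A *computable metric space* M is a metric space with a dense sequence (a_i) whose mutual distances are uniformly computable. It need not be complete. In an effective algebra, each A^u is such a space, with the maximum metric and a_i = α(i). This follows from (ii), and from (i) applied to the metrics, the field operations and <. Target spaces are denoted by Y, with dense sequence (b_j).

A *name* of x is a sequence p with d(a_{p(k)},x) ≤ 2^{-k} for all k. A *Z-code* of x is an index c such that Φ_c^Z is a name of x. For Z = ∅, these codes and those of [TZ, §7.1] are effectively intertranslatable.

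A function F: M ⇀ Y is *Z-trackable* if some partial Z-computable function sends each Z-code of each x ∈ dom F to a Z-code of F(x). The tracking is *strict* if that function diverges on Z-codes of points outside dom F. If dom F is effectively open, any tracking function can be made strict by first semideciding membership in dom F.

The function F is *Type-2 computable* if one machine transforms every name of every x ∈ dom F into a name of F(x). Equivalently, one program tracks F for all Z. One direction is the s-m-n theorem. For the other, use the graph of the given name as the oracle.

A *basic ball* is an open ball B(a_i,r) with r rational. An *effectively open* set is the union of a c.e. family of basic balls. A compact set is *effectively compact* if its finite covers by basic balls form a c.e. set. An *effectively σ-compact* set is the union of a sequence of uniformly effectively compact sets.

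We often use the standard fact that inclusion of an effectively compact set in an effectively open set is semidecidable, uniformly and relative to any oracle.

**Lemma 1 (soundness).** *If the basic operations of an effective algebra are strictly Z-trackable, then every approximable F is Z-trackable and continuous on its domain. Over a uniformly effective algebra, every approximable F is Type-2 computable.*

*Proof.* Continuity is [TZ, Theorem 5.3.1]. For Z = ∅, trackability is [TZ, Theorem A]. We recall that proof with the oracle added.

Interpret the procedure on Z-codes. Use the strict tracking programs for the operations, and evaluate `choose` by dovetailing. By induction on terms and computation steps [TZ, §6.3], the interpreter either returns a code of a possible output or diverges. It diverges only if divergence is a possible outcome.

So, given n and a code of x ∈ dom F, it returns a code c_n of a point within 2^{-n} of F(x). Then n ↦ Φ^Z_{c_{n+1}}(n+1) is a name of F(x), and an index for it is computable from the code of x.

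This program depends only on the procedure and on the programs for the operations. That proves the last assertion. ∎

**Lemma 2.** *Over an effective algebra, every Type-2 computable function is approximable. Every approximable function with effectively open domain is strictly approximable.*

*Proof.* We first show that a procedure can generate a name of its input x. It suffices to do this for each component of x. Given k, put ε = 2^{-k}. For i = 0,1,2,…, compute δ = d(x,α(i)) and evaluate

$$\mathsf{choose}\ z:\quad \mathsf{if}(z=0,\ \delta,\ \varepsilon/2)\;<\;\mathsf{if}(z=0,\ \varepsilon,\ \delta).$$

Stop with p(k) = i as soon as the result is 0.

The choice cannot diverge, since δ < ε or ε/2 < δ. It can return 0 only if δ < ε, and it must return 0 if δ ≤ ε/2. By density, every run stops with a correct p(k).

Now generate p(0), p(1), …, store these numbers, and simulate the Type-2 machine on them. When entry n+1 of its output appears, say j, return b_j = α(j). For x ∈ dom F, an infinite run would supply a name of x on which the machine fails. So every run terminates, with error at most 2^{-n-1}.

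For the second assertion, first simulate in the same way a machine that halts exactly on the names of points of dom F. ∎

The next argument goes back to Mazur and Markov.

**Lemma 3.** *Suppose that, for every Z, F maps Z-computable sequences in dom F to Z-computable sequences. (This holds if F is Z-trackable for every Z.) Then F is continuous on its domain. If F is strictly Z-trackable for every Z, then dom F is open.*

*Proof.* Let x ∈ dom F, and let x_t be points with d(x_t,x) ≤ 2^{-t}. Choose Z computing names of x and of all the x_t, uniformly. Put y_e = x_t if Φ_e^Z(e) halts at step t, and y_e = x if it never halts. The sequence (y_e) is Z-computable.

If F is discontinuous at x, choose the x_t in dom F with d(F(x_t),F(x)) ≥ ε, for a fixed rational ε > 0. Then e ∉ Z′ if and only if d(F(y_e),F(x)) < ε.

If x is not interior to dom F, choose the x_t outside dom F. Then e ∉ Z′ if and only if the strict tracking function halts on a code of y_e.

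In either case the complement of Z′ is Z-c.e., which is impossible. ∎

## 3. From arbitrary programs to one program

The c-th *column* of Z is the sequence Z^{[c]}(i) = Z(⟨c,i⟩). A class Q ⊆ 2^ℕ is **free at c** if every y ∈ 2^ℕ equals Z^{[c]} for some Z ∈ Q. Let

$$\mathcal T=\{Z:\ \text{for all }c,i,\ \text{if }\Phi_c(i)\text{ halts with value 0 or 1, then }Z^{[c]}(i)=\Phi_c(i)\}.$$

This is a nonempty Π⁰₁ class. The next lemma is a form of the Mostowski–Kripke construction of flexible formulas.

**Lemma 4.** *Every nonempty Π⁰₁ class Q ⊆ 𝒯 is free at some c, which can be computed from an index of Q.*

*Proof.* Say that a binary string σ is *omitted at c* if no Z ∈ Q has Z^{[c]} extending σ. By compactness this is a c.e. relation in σ and c.

By the recursion theorem, there is an index c for the following program. It searches for a string σ omitted at c. If it finds one, it outputs σ(i) on each input i < |σ|.

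If the search succeeded, then Z^{[c]} would extend σ for every Z ∈ 𝒯. As Q is nonempty, σ would not be omitted at c. So no string is omitted at c. The image of Q under Z ↦ Z^{[c]} is therefore dense and compact, hence all of 2^ℕ. ∎

A **task** is a sequence S = (S_c) of subsets of 2^ℕ, each a union of Π⁰₁ classes. It is **avoidable** if, for some c, a Π⁰₁ class disjoint from S_c is free at c.

**Lemma 5.** *For every countable collection of tasks, there is a set Z that lies in ⋃_c S_c for every unavoidable task S in the collection. For the collection of all tasks that are Σ⁰₂ uniformly in c, there is such a set Z₀ ≤_T ∅″.*

*Proof.* We build nonempty Π⁰₁ classes 𝒯 = Q_0 ⊇ Q_1 ⊇ ⋯. At stage t, consider the t-th task S, and use Lemma 4 to find c at which Q_t is free.

- If Q_t ∩ S_c = ∅, then S is avoidable, and nothing needs to be done for it.
- Otherwise, intersect Q_t with a Π⁰₁ subclass of S_c that it meets.

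In either case, then fix the t-th bit so that the class stays nonempty. Call the result Q_{t+1}. The unique member of ⋂_t Q_t is as required.

For uniformly Σ⁰₂ tasks, we can effectively list presentations S_c = ⋃_k R_{c,k} with R_{c,k} uniformly Π⁰₁. Nonemptiness of a Π⁰₁ class is a Π⁰₁ statement. Hence ∅″ decides whether Q_t meets some R_{c,k}, finds such a k if there is one, and chooses the bit. ∎

Fix this set Z₀.

Let P ⊆ 2^ℕ and H: P → Y. Say that Z **evaluates** H if there is an e such that, for every c with Z^{[c]} ∈ P, the function n ↦ Φ_e^Z(c,n) is a name of H(Z^{[c]}).

**Proposition 6.** *Let P be a union of Π⁰₁ classes, and let H: P → Y be continuous.*

- (a) *If every Z evaluates H, then H is Type-2 computable.*
- (b) *Suppose that P and the relation "y ∈ P and d(H(y),b_j) > 2^{-n}" are Σ⁰₂. If Z₀ evaluates H, then H is Type-2 computable.*

*Proof.* Let S_c^e be the set of all Z such that Z^{[c]} ∈ P and n ↦ Φ_e^Z(c,n) is not a name of H(Z^{[c]}).

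*Each S^e is a task.* Let Z ∈ S_c^e, and choose a Π⁰₁ class R with Z^{[c]} ∈ R ⊆ P. There are two ways in which the computation can fail.

1. Some Φ_e^Z(c,n) diverges. Then {V : V^{[c]} ∈ R and Φ_e^V(c,n) diverges} is a Π⁰₁ subclass of S_c^e containing Z.
2. Some Φ_e^Z(c,n) halts with a value j such that d(H(Z^{[c]}),b_j) > 2^{-n}. This computation reads finitely many bits, and H is continuous. So for a long enough prefix σ of Z, the class {V : V extends σ and V^{[c]} ∈ R} is a Π⁰₁ subclass of S_c^e containing Z.

Under the hypotheses of (b), these two cases also show that S_c^e is Σ⁰₂ uniformly in c.

*Some S^e is avoidable.* Otherwise Lemma 5 gives a set Z lying in ⋃_c S_c^e for every e, and such a Z does not evaluate H. In case (b) we may take Z = Z₀. Either way this contradicts the hypothesis.

So fix e, c and a Π⁰₁ class Q that is free at c and disjoint from S_c^e. For y ∈ P, put

$$Q_y=\{Z\in Q: Z^{[c]}=y\}.$$

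This class is nonempty, and it is Π⁰₁ relative to y, uniformly. For *every* Z ∈ Q_y, the function n ↦ Φ_e^Z(c,n) is a name of H(y).

*The algorithm.* Given y ∈ P and n, search for a j such that

(∗) for every Z ∈ Q_y, Φ_e^Z(c,n+2) halts with a value j′ satisfying d(b_{j′},b_j) < 2^{-n-1}.

Condition (∗) says that Q_y lies inside an effectively open set, so it is semidecidable from y. Every j with d(b_j,H(y)) < 2^{-n-2} satisfies (∗), so the search ends. Since Q_y is nonempty, every j satisfying (∗) has

$$d(b_j,H(y))<2^{-n-1}+2^{-n-2}<2^{-n}.$$

Thus the algorithm computes a name of H(y). ∎

## 4. Proofs of Theorems 1 and 2 and the Corollary

**Proof of Theorem 1.** By Lemma 3, F is continuous on its domain. Say that the binary sequence 0^{p(0)}1 0^{p(1)}1 ⋯ *spells* p ∈ ℕ^ℕ.

*Step 1: compact sets of names.* Let K ⊆ dom F be effectively compact. Compute a function h_K such that, for each k, the balls B(a_i,2^{-k-1}) with i ≤ h_K(k) cover K. Let P_K be the set of all y that spell a name p of a point of K with p(k) ≤ h_K(k) for all k.

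Spelling some sequence bounded by h_K is a Π⁰₁ condition on y. Such a sequence p fails to name a point of K exactly when the open sets

$$\{x: d(x,a_{p(k)})>2^{-k}\},\qquad k\in\mathbb N,$$

cover K. This is semidecidable from y. Hence P_K is a Π⁰₁ class, uniformly in an index of K.

*Step 2: applying Proposition 6.* Let P be the union of the classes P_K. For y ∈ P, let π(y) be the point whose name y spells. The map π is continuous, and so is H = F∘π.

Every Z evaluates H. Indeed, from c we can compute an index g(c) such that Φ^Z_{g(c)} is the sequence spelled by Z^{[c]}, whenever there is one. If Z^{[c]} ∈ P, then g(c) is a Z-code of π(Z^{[c]}). A Z-tracking function for F turns it into a Z-code of H(Z^{[c]}).

By Proposition 6(a), H is Type-2 computable.

*Step 3: entering P without knowing K.* We pass to names with small entries, as in Schröder's proper representations [S]. Suppose we are given any name of x. For each k, go through i = 0,1,2,…. For each i, wait until one of

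$$d(x,a_i)<2^{-k},\qquad d(x,a_i)>2^{-k-1}$$

is confirmed. At least one of them is true. Let p(k) be the first i for which the confirmed inequality is the left one.

The search stops no later than the first i with d(x,a_i) < 2^{-k-1}. So p is a name of x, and p ≤ h_K for *every* effectively compact K ⊆ dom F containing x. If there is such a K, the sequence y spelling p lies in P, and F(x) = H(y).

This proves Type-2 computability on the union of the sets K. Lemma 2 gives approximability. The converse implication in the theorem is Lemma 1. ∎

**Proof of Theorem 2.** Necessity is Lemma 1.

For sufficiency, write dom F = ⋃_m K_m with the K_m uniformly effectively compact. Repeat the preceding proof with P = ⋃_m P_{K_m}, which is Σ⁰₂. The function H is continuous by hypothesis, and Z₀ evaluates it as in Step 2. It remains to check the other hypothesis of Proposition 6(b).

Let (u_l) be a dense computable sequence in dom F. Since F is ᾱ-computable, (F(u_l)) is a computable sequence. Let y ∈ P. By continuity and density, d(H(y),b_j) > 2^{-n} holds if and only if there are a basic ball I and a rational δ > 2^{-n} such that

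$$\pi(y)\in I\quad\text{and}\quad\forall l\,\big(u_l\in I\Rightarrow d(F(u_l),b_j)\ge\delta\big).$$

On P, the first condition is Σ⁰₁ in y. The second is Π⁰₁. So the relation in Proposition 6(b) is Σ⁰₂, and H is Type-2 computable. Step 3 and Lemma 2 finish the proof. ∎

**Proof of the Corollary.** Every open subset of ℝ^m is a union of closed rational boxes, and these are effectively compact. This gives (a). Part (b) follows from (a) and Lemma 3.

In (c), necessity follows from Lemma 1. For sufficiency we may assume dom F ≠ ∅. Effectively list closed rational boxes J_i ⊆ dom F whose interiors cover dom F. Signed binary expansions give uniformly computable surjections π_i: 2^ℕ → J_i such that a preimage of x ∈ J_i can be computed from i and any name of x (see [W]). Define

$$H(y)=\big(F(\pi_i(y))\big)_{i\in\mathbb N}\in\mathbb R^{\mathbb N},$$

where ℝ^ℕ has its usual computable product metric. By Lemma 3, H is continuous.

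For each Z, the double sequence π_i(Z^{[c]}) is Z-computable, and hence so is its image under F. Thus Z evaluates H. By Proposition 6(a), H is Type-2 computable.

To compute F(x), find i with x in the interior of J_i, compute y with π_i(y) = x, and take coordinate i of H(y). Now apply Lemma 2. ∎

## 5. Proof of Theorem 3

We need the following form of Ceitin's theorem [C, M]. The proof does not use completeness of the spaces.

**Lemma 7.** *Let F: M → Y be total, continuous and ∅-trackable. There is a c.e. set W of triples (n,I,j), with I a basic ball, such that:*

1. *if (n,I,j) ∈ W and x ∈ I, then d(F(x),b_j) ≤ 2^{-n};*
2. *for every n and every computable x, there is (n,I,j) ∈ W with x ∈ I.*

*Proof.* Let f track F. Note that (F(a_i)) is a computable sequence. Given c and n, the recursion theorem effectively provides an index c′ for the finite or infinite sequence printed by the following program.

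*Phase 1.* Print p(0), p(1), …, where p = Φ_c. Print p(k+1) only after confirming d(a_{p(k)},a_{p(k+1)}) < 2^{-k-1}. Once p(0) has been printed, run the computation of Φ_{f(c′)}(n) in parallel. Suppose it halts with value j when p(0),…,p(t) have been printed. Then put I = B(a_{p(t)},2^{-t}), enumerate (n,I,j) into W, and go to Phase 2.

*Phase 2.* Search for i with a_i ∈ I and d(F(a_i),b_j) > 2^{-n}. If one is found, print i forever.

Suppose the search in Phase 2 succeeds. For k ≤ t,

$$d(a_{p(k)},a_i)<\sum_{l=k}^{t-1}2^{-l-1}+2^{-t}=2^{-k}.$$

So c′ is a code of a_i, and therefore d(F(a_i),b_j) ≤ 2^{-n}. This contradicts the choice of i. Hence the search never succeeds, and property 1 follows by density and continuity.

Given a computable x, choose c such that d(a_{p(k)},x) ≤ 2^{-k-2} for all k. Then all the confirmations in Phase 1 succeed. If Phase 1 never ended, c′ would be a code of x, so Φ_{f(c′)}(n) would halt and end it. Thus Phase 1 ends, and its ball I contains x. ∎

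**The new operation.** For an open set U ⊆ A^u, define

$$\operatorname{sat}U=\bigcup\{O\subseteq A^u:\ O\text{ is open and every computable point of }O\text{ lies in }U\}.$$

This set is open, contains U, and has exactly the same computable points as U.

Let each e ∈ ℕ code a product type u of A together with a c.e. set of pairs (j,I), where I is a basic ball of A^u. Let U_{e,j} be the union of the balls paired with j.

Let s_1,…,s_r be the sorts of A. For x ∈ A^u, let x̂ be the r-tuple of arrays obtained by grouping the entries of x by sort. We obtain A^♯ from the metric array algebra A\* by adding the operation

$$\mathsf{test}:\ \mathsf{nat}\times\mathsf{nat}\times s_1^*\times\dots\times s_r^*\rightharpoonup\mathsf{bool}.$$

Its value at (e,j,w) is true if w = x̂ for some x ∈ sat U_{e,j}. Otherwise it is undefined. The arrays allow one operation to serve all types u.

**A^♯ is effective.** The array algebra is a metric algebra satisfying (i) by [TZ, Remarks 2.6.2 and 7.1.6]. Finite lists of α-points are dense in it and can be built by a loop, so (ii) and (iii) hold.

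Arrays of specified lengths form an open set with the product topology. So `test` is constant on an open domain, and hence continuous.

For computable x, membership in sat U_{e,j} is the same as membership in U_{e,j}. That is semidecidable from e, j and a code of x. Hence `test` is strictly ᾱ-computable. Its domain need not be *effectively* open, and the axioms of [TZ] do not require that.

**The equivalence.** The implication from left to right is Lemma 1, applied to A^♯ with Z = ∅.

Conversely, let F be continuous and ᾱ-computable, with D ≠ ∅. The points a_i ∈ D can be listed effectively and are dense in D. They make D a computable metric space, whose codes are effectively intertranslatable with the codes of the same points in A^u.

Apply Lemma 7 to F on D, and regard the resulting balls as balls of A^u. Put

$$V_{n,j}=\bigcup\{I:\ (n+2,I,j')\in W\text{ for some }j'\text{ with }d(b_j,b_{j'})<2^{-n-1}\}.$$

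There is a computable function e(n) with V_{n,j} = U_{e(n),j}. Fix x ∈ D and n.

*If x ∈ sat V_{n,j}, then d(F(x),b_j) < 2^{-n}.* The point x is a limit of computable points of the open set D ∩ sat V_{n,j}. These points lie in V_{n,j}, so their images are within 3·2^{-n-2} of b_j. By continuity, d(F(x),b_j) ≤ 3·2^{-n-2}.

*There is a j with x ∈ sat V_{n,j}.* Choose j such that x lies in the open set

$$O=\{y\in D: d(F(y),b_j)<2^{-n-2}\}.$$

Each computable y ∈ O lies in a ball I with (n+2,I,j′) ∈ W for some j′. Then d(b_j,b_{j′}) < 2^{-n-1}, so y ∈ V_{n,j}. Therefore O ⊆ sat V_{n,j}.

Consider the procedure that computes e(n) and x̂, evaluates

$$j:=\mathsf{choose}\ z:\ \mathsf{test}(e(n),z,\hat x),$$

and returns b_j. By the second claim it cannot diverge for x ∈ D. By the first, all its outputs are within 2^{-n} of F(x). So it approximates F. ∎

## 6. Proof of Theorem 4

The algebras in both parts are uniformly effective. By Lemma 1, it suffices to construct functions with the stated properties that are not Type-2 computable.

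### Part (a)

Each V ∈ 𝒯 computes the diagonally noncomputable function c ↦ 1 − V^{[c]}(c). In particular, 𝒯 has no computable member. We use Kučera's theorem [K] that every Δ⁰₂ diagonally noncomputable function computes a noncomputable c.e. set.

If Z computes a member of 𝒯, let E ≤_T Z be a noncomputable c.e. set. Otherwise let E = ∅′. Let k(0), k(1), … be a computable enumeration of E without repetitions.

Let C ⊆ [0,1] be the copy of 𝒯 in the middle-thirds Cantor set. Write C = ⋂_s C_s, where (C_s) is a computable decreasing sequence of finite unions of closed rational intervals. Put

$$F(x)=\sum_s4^{-k(s)}\max\{0,\ 1-2^s\,d(x,C_s)\}.$$

This is a uniform limit of Lipschitz functions, so it is uniformly continuous. It is Type-2 computable relative to E, since E computes a rate of convergence.

It is also Type-2 computable on ℝ∖C without an oracle. Given x ∉ C, find t with d(x,C_t) > 2^{-t}. All terms with s ≥ t then vanish at x.

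No point of C is computable, so F is ᾱ-computable. Either Z computes E or it computes no point of C, so F is Z-trackable.

However, the maximum of F on [0,1] is attained on C and equals the noncomputable real ∑_{n∈E} 4^{-n}. A Type-2 computable function on [0,1] has a computable maximum [W]. So F is not Type-2 computable. ∎

### Part (b)

*Step 1: a convergent computable sequence.* Let k(1), k(2), … be a computable enumeration of ∅′ without repetitions, and put ε_t = 10^{-k(t)}.

Let x_0 = a_0. For t ≥ 1, choose x_t among the a_i so that

- d(x_t,x_{t-1}) < ε_t, and
- x_t has distance greater than ε_t/2 from each of a_0,…,a_t and x_0,…,x_{t-1}.

Riesz's lemma, applied to the span of these finitely many points, shows that some vector satisfies both conditions. The conditions are open and semidecidable, so a search finds a suitable a_i. The points x_t are distinct and converge to some x_∞ ∈ M.

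Let l ≤ t < s, and let ε be the largest of ε_{t+1},…,ε_s. The others sum to less than ε/9. Hence

$$d(x_s,x_t)<\tfrac{10}{9}\varepsilon,\qquad d(x_s,a_l)>\tfrac12\varepsilon-\tfrac19\varepsilon>\tfrac13\varepsilon.\tag{1}$$

By the triangle inequality,

$$d(x_t,a_l)\le5\,d(x_s,a_l)\qquad(l\le t\le s).\tag{2}$$

**Fact A.** *Every name of x_∞ computes ∅′.*

Given n, find l with d(x_∞,a_l) < 10^{-n}/3. If n = k(r) for some r > l, then (1), with t = l, gives d(x_s,a_l) > 10^{-n}/3 for all s ≥ r. This is impossible. So n ∈ ∅′ if and only if n is among k(1),…,k(l).

**Fact B.** *From a name of any y ≠ x_∞, one can compute t such that d(y,x_s) > 2^{-t} for all s ≥ t.*

Search for l ≤ t with

$$d(x_t,a_l)/5-d(y,a_l)>2^{-t}.$$

Such a pair exists: take d(y,a_l) < d(y,x_∞)/10, and then take t large. By (2), this t has the required property.

*Step 2: disjoint bumps.* By Fact A, no x_s equals x_∞. Using Fact B and the distinctness of the x_s, compute rationals r_s with 0 < r_s ≤ 2^{-s} and d(x_s,x_t) > 3r_s for all t ≠ s. The closed balls of radius r_s about the points x_s are pairwise disjoint. Put

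$$F(y)=\sum_s h_s\max\{0,\ 1-d(y,x_s)/r_s\}.$$

The computable sequence of rationals (h_s) is defined in Step 3. Each h_s will be 0 or of the form 2^{-e}, and each e ∈ ℕ will be used at most once.

The series then converges uniformly, so F is uniformly continuous. The oracle ∅′ decides whether and when each e is used, so F is Type-2 computable relative to ∅′. By Fact B, F is Type-2 computable on M∖{x_∞} without an oracle.

By Fact A, each Z either computes ∅′ or computes no name of x_∞. In both cases F is Z-trackable.

*Step 3: diagonalization.* Let (W_e) list the c.e. families of basic balls. At stage s, say that e ≤ s *requires attention* if e has not been used and some ball B(a_i,r) listed in W_e by stage s satisfies

$$q+2^{-s+1}<r.$$

Here q is a computed rational within 2^{-s} of d(x_s,a_i). Such a ball contains the closed ball of radius 2^{-s} about x_s.

If some e requires attention, use the least one and put h_s = 2^{-e}. Otherwise put h_s = 0.

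Suppose F were Type-2 computable. Then the preimages of rational intervals would be uniformly effectively open [HR1, Proposition 3.3.2]. So, uniformly in n, we could enumerate a cover of M by basic balls I with diam F(I) < 2^{-n}. By the recursion theorem, there is an e such that W_e is such a cover for n = e.

Some ball of W_e contains x_∞. Hence e requires attention at every sufficiently late stage at which it is still unused. Each smaller index is used at most once, so e is used at some stage s.

Then a ball I ∈ W_e contains both x_s and a point at distance exactly r_s from x_s. At these two points F takes the values 2^{-e} and 0. This contradicts diam F(I) < 2^{-e}. ∎

## References

- [B] V. Brattka, Computability over topological structures, in *Computability and Models*, 2003.
- [C] G. S. Ceitin, Algorithmic operators in constructive complete separable metric spaces, *Dokl. Akad. Nauk SSSR* 128 (1959), 49–52.
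- [D] H. Diener, Weak König's lemma implies the uniform continuity theorem, *Computability* 2 (2013).
- [FZ] M. Q. Fu and J. Zucker, Models of computation for partial functions on the reals, *J. Log. Algebr. Methods Program.* 84 (2015), 218–237.
- [G] F. Ghasemi, *WhileCC-approximability and Acceptability of Elementary Functions*, MSc thesis, McMaster University, 2025.
- [H] M. Hendtlass, Weak König's lemma implies the uniform continuity theorem: a direct proof, arXiv:1611.02527.
- [HR1] M. Hoyrup and C. Rojas, Computability of probability measures and Martin-Löf randomness over metric spaces, arXiv:0709.0907.
- [HR2] M. Hoyrup and C. Rojas, On the information carried by programs about the objects they compute, arXiv:1409.6977.
- [JS] C. G. Jockusch and R. I. Soare, Π⁰₁ classes and degrees of theories, *Trans. Amer. Math. Soc.* 173 (1972), 33–56.
- [K] A. Kučera, An alternative, priority-free, solution to Post's problem, *MFCS 1986*, LNCS 233, 493–500.
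- [M] Y. N. Moschovakis, Recursive metric spaces, *Fund. Math.* 55 (1964), 215–238.
- [P] S. Park et al., Semantics, specification logic, and Hoare logic of exact real computation, *Log. Methods Comput. Sci.* 20(2) (2024), arXiv:1608.05787.
- [PR] M. B. Pour-El and J. I. Richards, *Computability in Analysis and Physics*, Springer, 1989.
- [S] M. Schröder, Spaces allowing Type-2 complexity theory revisited, *Math. Log. Q.* 50 (2004).
- [TZ] J. V. Tucker and J. I. Zucker, Abstract versus concrete computation on metric partial algebras, arXiv:cs/0108007; *ACM Trans. Comput. Log.* 5 (2004), 611–668.
- [W] K. Weihrauch, *Computable Analysis*, Springer, 2000.
- [Zi] M. Ziegler, Revising Type-2 computation and degrees of discontinuity, arXiv:cs/0607114.
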